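\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Bt}{\widetilde B}
\newcommand{\M}{\mathcal M}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{The fundamental group of the complement of a caustic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an isolated hypersurface singularity with Milnor number $\mu$, and
$K$ the caustic in the base $\La$ of its versal unfolding. We determine
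$\pi_1(\La-K)$ for every $f$, by degenerating pairs of critical points to points
of corank two. In corank one it is the braid group $B_\mu$. We prove that in
every higher corank it is the Moishezon--Teicher quotient $\Bt_\mu$, which is
virtually $\Z^\mu$. Consequently $\La-K$ is aspherical only in type $A_\mu$. The
same group is obtained for the space of Morse polynomials in two or more
variables with a given nonsingular leading form of degree at least three.
\end{abstract}

\maketitle

\section{Overview}\label{sec:1}

Let $f\colon(\C^n,0)\to(\C,0)$ be a holomorphic germ with an isolated critical
point of Milnor number $\mu$, and let $F_\la$, $\la\in\La$, be a versal
unfolding of $f$. The \emph{caustic} $K\subset\La$ is the set of $\la$ for which
$F_\la$ has a degenerate critical point. We compute the group
$$G=\pi_1(\La-K)$$
for every $f$. The space $\La-K$ consists of the Morse perturbations of $f$,
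with no condition on their critical values. Up to a contractible factor, it is
also the semisimple locus of the Frobenius manifold of $f$, see \cite{He}.

The caustic is one of three classical hypersurfaces attached to $f$, the others
being the discriminant and the bifurcation diagram of functions. For a simple
singularity the complements of those two are aspherical. Their fundamental
groups are an Artin group (Brieskorn \cite{Br}, Deligne \cite{De}) and a
subgroup of finite index in $B_\mu$ (Looijenga \cite{Lo} and Lyashko). The
caustic of $A_\mu$ is the discriminant of the derivative, so its complement is a
$K(B_\mu,1)$.

Much less is known about caustics when the corank of $f$, that is, the dimension
of the kernel of its Hessian, is at least two. Vassiliev computed the stable
cohomology of their complements \cite{Va1}, and has recently studied the
components of the real complements for simple and some parabolic singularities
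\cite{Va2}, \cite{Va3}. The nearest unstable result in the complex case that we
know of is Kn\"orrer's \cite{Kn}: the discriminant of the complete intersection
$x^2=y^2=0$, which is the critical scheme of $D_4$, does not have an aspherical
complement. To our knowledge the group $G$ had not been determined for general
$f$.

For $\mu\ge4$ put
\begin{equation}\label{Btdef}
\Bt_\mu=B_\mu/\langle\!\langle\,[\s_2^2\s_1\s_2^{-2},\s_3]\,\rangle\!\rangle .
\end{equation}
The main result, Theorem \ref{main}, says that
$$G\cong\Bt_\mu\qquad\text{for every $f$ of corank at least two.}$$
More concretely, a loop in $\La-K$ is determined up to homotopy by three data:
the permutation of the critical points, the winding of their Hessians, and one
sign. Thus $G$ is virtually abelian and depends only on $\mu$. It has an element
of order two, which settles the $K(\pi,1)$ problem for all caustics (Corollary
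\ref{kpi}). We also obtain a version in several variables of the description of
$B_\mu$ by polynomials: for $n\ge2$ and $d\ge3$, the Morse polynomials of degree
$d$ on $\C^n$ with a given nonsingular leading form have fundamental group
$\Bt_{(d-1)^n}$ (Theorem \ref{poly}).

The group $\Bt_\mu$ is the quotient of $B_\mu$ by the commutators of transversal
halftwists. It was introduced by Moishezon and Teicher in their work on branch
curves of generic projections \cite{MT}, \cite{Te}. Auroux, Donaldson, Katzarkov
and Yotov conjectured that similar groups describe such curves very generally
\cite{ADKY}. The computations in those papers go through a complete braid
monodromy factorization, which is not available for the caustic of an arbitrary
singularity. We calculate explicitly only for the series $D_\mu$. An extension
lemma of Lefschetz type then shows that all meridians of $K$ which exchange two
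given critical points are already present near a single $D_4$ point.

The sections are arranged as follows. Section \ref{sec:2} collects standard
facts on unfoldings, and Section \ref{sec:3} contains the calculations in
$\Bt_\mu$. In Section \ref{sec:4} we define a homomorphism
$\psi\colon G\to\Z^\mu\rtimes S_\mu$ and its spin lift. Section \ref{sec:5}
treats $D_\mu$. The extension lemma is proved in Section \ref{sec:6} and applied
to the meridians in Section \ref{sec:7}. In Section \ref{sec:8} we find the
kernel of $\psi$ and prove the main result. Section \ref{sec:9} deals with Morse
polynomials.

\section{The caustic and its meridians}\label{sec:2}

We choose a small ball $\Omega\subset\C^n$, and take $\La$ to be a much smaller
ball. Then the critical space
$$\Sigma=\{(\la,p)\in\La\times\Omega : dF_\la(p)=0\}$$
is finite and flat of degree $\mu$ over $\La$, and shrinking $\La$ further does
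not change the homotopy type of $\La-K$. Loops are composed from right to left,
so that monodromy is a left action.

We write $Q_p$ for the Milnor algebra of $F_\la$ at a critical point $p$. The
unfolding is \emph{versal} if its derivatives with respect to $\la$ at $\la=0$
span the Milnor algebra of $f$ modulo the constants. The \emph{excess} of $\la$
is
$$e(\la)=\sum_p(\dim Q_p-1)=\mu-\#\{\text{critical points of }F_\la\}.$$
The sets $\{e\ge k\}$ are closed and analytic, and $K=\{e\ge1\}$. We use the
following facts about versal unfoldings, see \cite{AGV}.

\begin{enumerate}
\item[(V1)] Up to a product with a smooth germ, the map $\Sigma\to\La$ does not
depend on the versal unfolding, and is unchanged when squares of new variables
are added to $f$.
\item[(V2)] Near any $\la\in\La$, the unfolding is induced by a submersion from
$\La$ to the product of the miniversal bases of the critical points of $F_\la$.
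There $K$ is the union of the preimages of their caustics.
\item[(V3)] For $k\le5$, the set $\{e\ge k\}$ has codimension at least $k$. A
germ of corank at least two has Milnor number at least $4$. If this number is
$4$ or $5$, the germ is $D_4$ or $D_5$.
\end{enumerate}
The estimate in (V3) follows from (V2) and Arnold's classification: a simple
germ with Milnor number $m$ occurs in codimension $m-1$, and the other germs
occur in codimension at least $6$.

Assume that $\mu\ge2$. By (V1) we may suppose that $n$ is the corank, so that
$\Hess f(0)=0$, and that $F_\la=f+\la$, where $\la$ runs over the small
polynomials of degree at most $N$ without constant term, with $N$ large. We call
this the \emph{standard unfolding}.

A \emph{meridian} is an element of $G$ which follows a path to a general point
of $K$, circles $K$ once positively, and returns along the path. At such a point
$F_\la$ has one critical point of type $A_2$ and the others are nondegenerate.
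So a meridian acts on the critical points $p_1,\dots,p_\mu$ over the base point
as a transposition. Let $\M$ be the set of meridians, and $\M_{ij}$ the subset
of those which exchange $p_i$ and $p_j$.

\begin{lemma}\label{mer}
The set $\M$ is a single conjugacy class and generates $G$. The map $G\to S_\mu$
is onto. The subgroup fixing $p_i$ and $p_j$ acts transitively on $\M_{ij}$ by
conjugation.
\end{lemma}

\begin{proof}
The meridians generate $G$ because $\La$ is simply connected. In the standard
unfolding, the point $p$, the entries of the symmetric matrix $\Hess F_\la(p)$
and the terms of $\la$ of degree at least $3$ are coordinates on $\Sigma$. The
symmetric determinant is irreducible, hence so is $K$, and all meridians are
conjugate. Since $\Sigma$ is smooth and connected, the image of $G$ in $S_\mu$
is transitive. It is generated by transpositions, so it is $S_\mu$. Finally, if
$m$ and $gmg^{-1}$ belong to $\M_{ij}$, then one of $g$ and $gm$ fixes both
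$p_i$ and $p_j$.
\end{proof}

\section{The group $\Bt_\mu$}\label{sec:3}

In this section $\mu\ge4$. The structure of $\Bt_\mu$ is due to Moishezon and
Teicher \cite{MT}, \cite{Te}, see also \cite{ADKY}. We prove the two statements
we need, in the form in which they will be used.

\begin{lemma}\label{ak}
The conjugates of $\s_1$ in $\Bt_\mu$ which induce the transposition $(1\,2)$
are the elements $a_k=\s_2^{2k}\s_1\s_2^{-2k}$, $k\in\Z$.
\end{lemma}

\begin{proof}
The subgroup preserving $\{1,2\}$ is generated by
$\s_1,\s_2^2,\s_3,\dots,\s_{\mu-1}$. We must check that conjugation by each of
these permutes the $a_k$. This is clear for $\s_2^2$ and for $\s_i$ with
$i\ge4$.

Let $\Theta=(\s_1\s_2^2)^2=\s_1^2\s_2\s_1^2\s_2$ be the fulltwist on the first
three strands. It commutes with $\s_1$ and $\s_2$, so
\begin{equation}\label{prod}
a_ka_{k+1}=\Theta\s_2^{-4}\qquad\text{for all }k.
\end{equation}
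Hence all $a_k$ lie in $\langle a_0,a_1\rangle$. By \eqref{Btdef} they all
commute with $\s_3$.

The fulltwist on the first four strands is
$\Theta\,\s_3\s_2\s_1^2\s_2\s_3=\s_1^{-2}(\Theta\s_3)^2$. It commutes with every
$a_k$, and so do $\Theta$ and $\s_3$. Therefore $a_0^2=\s_1^2$ commutes with
every $a_k$, and by conjugation so does each $a_l^2$. Now \eqref{prod} gives
$$a_{k\pm1}=a_ka_{k\mp1}a_k^{-1}.$$
The sequences $a_0a_ka_0^{-1}$ and $a_{-k}$ both satisfy this recursion, and
they agree for $k=0,1$. Thus $\s_1a_k\s_1^{-1}=a_{-k}$.
\end{proof}

Let $W=\Z^\mu\rtimes S_\mu$ be the group of permutations of
$\{1,\dots,\mu\}\times\Z$ which commute with the shift $(i,m)\mapsto(i,m+1)$.
Denote the standard basis of $\Z^\mu$ by $t_1,\dots,t_\mu$, and that of $\C^\mu$
by $e_1,\dots,e_\mu$. To $w\in W$ we attach the signed permutation matrix
$\bar w$ with $\bar w e_i=(-1)^me_j$ whenever $w(i,0)=(j,m)$. Put
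$W^+=\{w:\det\bar w=1\}$.

For $i\ne j$ and $k\in\Z$, let $r_{ij}^k\in W$ be given by
$$(i,m)\mapsto(j,m+k),\qquad(j,m)\mapsto(i,m+1-k),$$
all other points being fixed. Put $R_{ij}=\{r_{ij}^k:k\in\Z\}$. These are the
elements which exchange the rows $i$ and $j$, fix the other rows pointwise, and
have square $t_i+t_j$. In particular $R_{ij}=R_{ji}\subset W^+$, and conjugation
in $W$ permutes the sets $R_{ij}$.

\begin{lemma}\label{rho}
Choose any elements $r_i\in R_{i,i+1}$, $1\le i<\mu$. Then $\s_i\mapsto r_i$
defines a homomorphism $\rho\colon\Bt_\mu\to W$ with the following properties.
\begin{enumerate}
\item[(a)] The conjugates of $\s_1$ which induce $(i\,j)$ are mapped bijectively
onto $R_{ij}$.
\item[(b)] The image of $\rho$ is $W^+$. The kernel is $\{1,\eta\}$, where
$\eta=[\s_1^2,\s_2^2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
After conjugating by an element of $\Z^\mu$ we may take $r_i=r_{i,i+1}^0$. Both
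$r_1r_2r_1$ and $r_2r_1r_2$ send $(1,0),(2,0),(3,0)$ to $(3,0),(2,1),(1,2)$, and
similarly for the other indices. The remaining relations hold because $R_{ij}$
and $R_{kl}$ commute when the pairs are disjoint.

We have $\rho(\s_2^2)=t_2+t_3$, hence $\rho(a_k)=r_{12}^k$. Lemma \ref{ak} gives
(a) for the pair $(1\,2)$, and conjugation gives it for all pairs. If
$\rho(g)=1$, then $g\s_ig^{-1}=\s_i$ by (a). So the kernel is central.

Let $\widetilde P\subset\Bt_\mu$ be the image of the pure braid group. Its
standard generators $x_{ij}$ are mapped to $t_i+t_j$. These span the lattice
$W^+\cap\Z^\mu$ of vectors with even sum, so the image of $\rho$ is $W^+$.

The commutator of two elements of $\widetilde P$ lies in the kernel. As the
kernel is central, this commutator depends only on the two images in $\Z^\mu$,
and is unchanged when the indices are permuted. Hence $[x_{ij},x_{kl}]$ is $1$
for disjoint pairs, and is $\eta$ for pairs with one common index, taken in
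either order. It follows that $\eta^2=1$ and that
$\widetilde P/\langle\eta\rangle$ is abelian. We write this group additively.
The group $S_\mu$ acts on it by permuting the indices of the $x_{ij}$.

The element \eqref{prod} has class $x_{12}+x_{13}-x_{23}$ and commutes with
$\s_3$. Therefore $x_{13}-x_{23}=x_{14}-x_{24}$, and by conjugation
$$x_{ik}-x_{jk}=x_{il}-x_{jl}\qquad\text{for distinct }i,j,k,l.$$
So $\widetilde P/\langle\eta\rangle$ is generated by the $\mu$ elements
$x_{12},\dots,x_{1\mu},x_{23}$. It is mapped onto a lattice of rank $\mu$, hence
injectively.
\end{proof}

\section{The homomorphism $\psi$}\label{sec:4}

\subsection{Winding of the Hessians}

Let $h=\det\Hess F_\la(p)$, a holomorphic function on $\Sigma$. The pairs
$(p,\ell)$, where $p$ is a critical point of $F_\la$ and $e^\ell=h(p)$, form a
covering space of $\La-K$. Choose logarithms $\ell_i$ of $h(p_i)$ over the base
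point, and identify $(p_i,\ell_i+2\pi\sqrt{-1}\,m)$ with $(i,m)$.

\begin{defn}
The homomorphism $\psi\colon G\to W$ is the monodromy of this covering.
\end{defn}

Other choices change $\psi$ by conjugation in $W$. For branch curves, the
corresponding map is defined in \cite{ADKY} by linking numbers with the
ramification curve.

\begin{lemma}\label{psimer}
We have $\psi(\M_{ij})\subset R_{ij}$.
\end{lemma}

\begin{proof}
Near an $A_2$ point the unfolding has the form
$x_1^3/3-sx_1+x_2^2+\dots+x_n^2$ up to a function of $\la$, where $s=0$ is a
local equation of $K$. On $\Sigma$ we have $x_1^2=s$, and $h$ is $x_1$ times a
unit. Going twice around $K$ therefore adds $2\pi\sqrt{-1}$ to $\log h$ at both
critical points. At the other critical points $h$ is a unit.
\end{proof}

\subsection{The spin lift}

\begin{lemma}\label{spin}
For $\mu\ge3$ there is a homomorphism $\chi\colon G\to\Spin(\mu)$ such that
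$\chi(g)$ lies over $\overline{\psi(g)}$ for every $g\in G$.
\end{lemma}

\begin{proof}
The algebras $\bigoplus_pQ_p$ form a vector bundle of rank $\mu$ on $\La$. The
Grothendieck residue gives it a holomorphic symmetric bilinear form, which is
nondegenerate at every point of $\La$ by local duality \cite[Chapter 5]{GH}.
Outside $K$ the form is
$$\langle u,v\rangle=\sum_p u(p)v(p)/h(p).$$
Let $\varepsilon_p$ be the idempotent of $p$. Once logarithms are chosen, the
vectors $e^{\ell/2}\varepsilon_p$ form an orthonormal basis. This is the frame
$\Psi$ of Dubrovin \cite{Du}.

Since $\La$ is contractible, the bundle has a continuous orthogonal
trivialization. We choose it so that the frame at the base point is
$e_1,\dots,e_\mu$. Continuing the frame along a loop $g$ gives a path in
$SO(\mu,\C)$ from $1$ to $\overline{\psi(g)}$. Let $\chi(g)$ be the end of its
lift to $\Spin(\mu,\C)$ starting at $1$. This element lies over a real matrix,
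so it belongs to $\Spin(\mu)$. The path of $gg'$ is the path of $g'$, followed
by the right translate of the path of $g$ by $\overline{\psi(g')}$. Hence
$\chi(gg')=\chi(g)\chi(g')$.
\end{proof}

\section{The singularities $D_\mu$}\label{sec:5}

\begin{proposition}\label{Dmu}
Let $f$ be of type $D_\mu$, $\mu\ge4$. For a suitable numbering of the critical
points, there is a surjection $\Bt_\mu\to G$ which sends each $\s_i$ into
$\M_{i,i+1}$.
\end{proposition}

\begin{proof}
We use the miniversal unfolding
$$F=xy^2+2ay+\int_0^xq,\qquad q=x^{\mu-2}+c_{\mu-3}x^{\mu-3}+\dots+c_0 .$$
It is weighted homogeneous with positive weights, so we may take
$\La=\C^{\mu-1}$. The critical scheme is $y^2+q(x)=xy+a=0$. For $a\ne0$, the
coordinate $x$ identifies it with the zero scheme of
$$P(x)=x^2q(x)+a^2 .$$
Let $\mathcal C$ be the space of monic polynomials of degree $\mu$ with distinct
nonzero roots, and $\mathcal C'$ the subspace where $P'(0)=0$. Then
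$\La-K-\{a=0\}$ is the double cover of $\mathcal C'$ given by $a^2=P(0)$.

The inclusion $\mathcal C'\subset\mathcal C$ induces an isomorphism on $\pi_1$.
Indeed, order the roots and let $z_i$ be their inverses. Then $\mathcal C$
becomes the complement of the hyperplanes $z_i=0$ and $z_i=z_j$, and
$\mathcal C'$ becomes its section by $\sum z_i=0$. The one-dimensional flats of
the arrangement are spanned by vectors with entries $0$ and $1$, so the
hyperplane $\sum z_i=0$ is transversal to all flats in $\CP^{\mu-1}$. Since
$\mu-1\ge3$, Zariski's hyperplane section theorem \cite{HL} gives an isomorphism
on $\pi_1$ of the projective complements. The affine complements are their
products with $\C^*$, and the claim follows.

The group $\mathcal A=\pi_1(\mathcal C)$ is the Artin group of type $B$
\cite{Br}. It is generated by the halftwists $\s_1,\dots,\s_{\mu-1}$ and the
loop $\tau$ of the first root around $0$. Besides the braid relations among the
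$\s_i$ we have
$$(\tau\s_1)^2=(\s_1\tau)^2,\qquad[\tau,\s_i]=1\quad(i\ge2).$$
The double cover corresponds to the subgroup $\mathcal A^+$ of words with even
exponent sum in $\tau$.

The group $G$ is the quotient of $\mathcal A^+$ by a small loop around a general
point of $\{a=0\}$. Along this loop two roots $x\approx\pm a/\sqrt{-c_0}$ rotate
once around $0$, and the others stay near the roots of $q$. So the loop is
conjugate in $\mathcal A$ to the fulltwist $(\tau\s_1)^2$. This element commutes
with $\tau$, hence has the same conjugates in $\mathcal A$ and in
$\mathcal A^+$. Thus $G$ is the even subgroup of
$$\Gamma=\mathcal A/\langle\!\langle(\tau\s_1)^2\rangle\!\rangle .$$

The element $u=\s_2\s_1\tau\s_1\s_2$ commutes with $\s_1$ in $\mathcal A$,
because
$$\s_1u=\s_2\s_1\s_2\tau\s_1\s_2=\s_2\s_1\tau\s_2\s_1\s_2=u\s_1 .$$
A meridian of $K$ is a positive halftwist of two roots, so it is conjugate to
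$\s_1$ in $\mathcal A$. As $u$ is odd, it is also conjugate to $\s_1$ in
$\mathcal A^+$. Hence the $\s_i$ are meridians.

In $\Gamma$ we have $\s_1\tau\s_1=\tau^{-1}$, and so $u=\tau^{-1}\s_2^2$.
Therefore
\begin{equation}\label{tau}
\tau\s_1\tau^{-1}=\s_2^2\s_1\s_2^{-2},\qquad
\tau^{-2}=\s_1\cdot\tau\s_1\tau^{-1}.
\end{equation}
It follows that $\langle\s_1,\dots,\s_{\mu-1}\rangle$ contains $\tau^2$ and is
normalized by $\tau$. It is thus the whole even subgroup $G$. Finally $\s_3$
commutes with $\tau$ and $\s_1$, so the first equation in \eqref{tau} gives the
relation in \eqref{Btdef}.
\end{proof}

\section{An extension lemma}\label{sec:6}

Let $Y$ be a complex manifold, $E\subset Y$ a hypersurface, and $\mathcal S$ a
locally constant sheaf of sets on $Y-E$. Let $\mathcal F$ be its direct image on
$Y$, so that $\mathcal F(N)=\mathcal S(N-E)$. We use two elementary properties
of the restriction of $\mathcal F$ to a subset $X\subset Y$.

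First, every section of $\mathcal F|_X$ comes from a neighborhood of $X$. This
holds for any sheaf on a metrizable space \cite[II.3.3]{Go}. Second, if $X$ is
connected, two sections of $\mathcal F|_X$ which agree at one point are equal.
Indeed, $N-E$ is connected for every ball $N$, so the set where they agree is
closed as well as open.

The following statement belongs to the same circle of ideas as the Lefschetz
theorems of Hamm--L\^e \cite{HL} and Nori \cite{No}.

\begin{lemma}\label{ext}
Let $\gamma\colon T\to Y$ be a holomorphic map of complex manifolds with
$\gamma(T)\subset E$, and let $Z\subset T$ be a closed analytic subset of
codimension at least two. Then every section of $\gamma^{-1}\mathcal F$ over
$T-Z$ extends uniquely to $T$.
\end{lemma}

\begin{proof}
Replacing $Y$ by $T\times Y$ and $\gamma$ by its graph, we may assume that $T$
is a closed submanifold of $Y$ contained in $E$. Uniqueness follows from the
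second property above.

Next blow up $T$, and replace $E$, $T$ and $Z$ by their preimages. This changes
neither $Y-E$ nor the codimension of $Z$ in $T$. Since the blow-up is proper, a
neighborhood of the exceptional divisor contains the preimage of a neighborhood
of $T$. So we may assume that $T$ is a smooth hypersurface. By uniqueness, it is
enough to extend the section near one point $y\in Z$.

Near $y$ write $E=T\cup E'$, where $E'$ does not contain $T$. Choose coordinates
$(s,t,w)$ centered at $y$, with $s,t\in\C$, such that $T=\{s=0\}$ and the
$t$-axis meets $E'\cup Z$ only at $y$. Take a polydisc
$P=\Delta_s\times\Delta_t\times\Delta_w$ such that $E'\cup Z$ is disjoint from
the closure of $\Delta_s\times\partial\Delta_t\times\Delta_w$. Since
$\dim Z<\dim\Delta_w$, some closed disc
$\{0\}\times\overline\Delta_t\times\{w_0\}$ misses $Z$. The given section is
then defined on $P'-E$, for a thin polydisc
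$P'=\Delta'_s\times\Delta_t\times\Delta'_w$ around that disc.

We claim that $\pi_1(P'-E)\to\pi_1(P-E)$ is onto. The projection
$P-E\to(\Delta_s-0)\times\Delta_w$ has a section $t=t_0$, with $t_0$ near
$\partial\Delta_t$. Outside a proper analytic subset of the base it is a fiber
bundle, whose fiber is a disc with finitely many punctures. Hence $\pi_1(P-E)$
is generated by the loops in any one general fiber, together with a loop around
$s=0$ in $\{t=t_0\}$. All of these can be taken in $P'$, which proves the claim.

The section therefore extends from $P'-E$ to $P-E$. The extension agrees with
the given section along all of $(T-Z)\cap P$, since this set is connected.
\end{proof}

\section{Degeneration of a pair of critical points}\label{sec:7}

In this section $f$ has corank $n\ge2$, and $F$ is the standard unfolding. For
$\la\in\La-K$ and distinct critical points $p,q$ of $F_\la$, let
$\M_{pq}(\la)\subset\pi_1(\La-K,\la)$ be the set of meridians exchanging $p$ and
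$q$. Call a subset of $\M_{pq}(\la)$ \emph{exact} if $\psi$ maps it bijectively
onto $R_{pq}$. This does not depend on the choices made in defining $\psi$. We
will show that $\M_{pq}(\la)$ itself is exact.

\subsection{The space of pairs}

For $p,p+v\in\Omega$ put
$$H(\la,p,v)=\int_0^1\Hess F_\la(p+tv)\,dt,$$
so that $dF_\la(p+v)-dF_\la(p)=Hv$. Regard $\xi\in\CP^{n-1}$ as a line in
$\C^n$, and define
$$Y=\{(\la,p,\xi,v) : v\in\xi,\ \ dF_\la(p)=0,\ \ H(\la,p,v)\,\xi=0\}.$$
Let $\pi\colon Y\to\La$ be the projection and $E=\pi^{-1}(K)$.

\begin{lemma}\label{Y}
The space $Y$ is smooth, $\pi$ is proper, and $E$ is a hypersurface. The
complement $Y-E$ is the covering of $\La-K$ by ordered pairs of distinct
critical points. The fiber $\pi^{-1}(0)$ is $\{(0,0,\xi,0)\}\cong\CP^{n-1}$.
\end{lemma}

\begin{proof}
Fix $p$, $v$ and the terms of $\la$ of degree at least $3$. Then
$(dF_\la(p),H)$ is an invertible affine function of the linear and quadratic
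terms of $\la$, and may replace them as coordinates. In these coordinates $Y$ is
open in a vector bundle over the manifold of triples $(p,\xi,v)$. So $Y$ is
smooth of dimension $\dim\La$, and $\{v=0\}$ is a hypersurface in it.

Both $p$ and $q=p+v$ are critical points, and $Y$ is closed in
$(\Sigma\times_\La\Sigma)\times\CP^{n-1}$. Hence $\pi$ is proper. The points of
$Y$ with $v\ne0$ are just the pairs of distinct critical points. There $\pi$ has
finite fibers, so $E$ is nowhere dense. If $v=0$, then $\Hess F_\la(p)$ kills
$\xi$ and $\la\in K$. The last statement holds because $\Hess f(0)=0$.
\end{proof}

\subsection{The points of corank two}

The locus in $Y$ where the two points have merged to a point of corank at least
two is singular when $n\ge3$. We parametrize it by writing the Hessian as a sum
of $n-2$ squares. Let $L$ denote an $(n-2)\times n$ matrix, and put
$$T=\{(\la,p,\xi,L) : L\xi=0,\ \ dF_\la(p)=0,\ \ \Hess F_\la(p)=L^tL\}.$$
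For $n=2$ the last condition means that the Hessian vanishes. The last two
equations determine the linear and quadratic terms of $\la$, so $T$ is smooth.
Define $\gamma\colon T\to E$ by $\gamma(\la,p,\xi,L)=(\la,p,\xi,0)$. It maps the
subset $T_0=\{(0,0,\xi,0)\}$ of $T$ isomorphically onto $\pi^{-1}(0)$.

\begin{lemma}\label{Z}
The set $Z\subset T$ where $e(\la)\ge5$ has codimension at least two. At a point
of $T-Z$, the critical point $p$ is of type $D_4$ or $D_5$.
\end{lemma}

\begin{proof}
View $L$ as a linear map $\C^n/\xi\to\C^{n-2}$. It fails to be onto only in
codimension two. The open set where it is onto is mapped to the locus
$\Sigma^2\subset\Sigma$ of critical points of corank exactly two, with fibers
$\CP^1\times O(n-2,\C)$. We have $\dim\Sigma^2=\dim\La-3$. By (V3) and the
finiteness of $\Sigma\to\La$, the subset of $\Sigma^2$ where $e\ge5$ has
dimension at most $\dim\La-5$. This proves the first statement. The second is
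part of (V3).
\end{proof}

\subsection{Local meridians}

Let $\mathcal S$ be the locally constant sheaf on $Y-E$ whose stalk at
$(\la,p,q)$ is the set of all subsets of $\M_{pq}(\la)$. Transport along a path
is change of base point. Let $\mathcal F$ be the direct image of $\mathcal S$ on
$Y$.

Take $z=(\la,p,\xi,L)\in T-Z$ and a sufficiently small ball $N\subset\La$ around
$\la$. If $(\la',p',q')\in Y-E$ is close to $\gamma(z)$, then $p'$ and $q'$ are
among the critical points into which $p$ splits. Consider the meridians of
$K\cap N$ in $\pi_1(N-K,\la')$ which exchange $p'$ and $q'$, and let
$$S_z(\la',p',q')\subset\M_{p'q'}(\la')$$
be their image. These subsets are compatible with transport inside $N-K$, so
they define a germ $S_z\in\mathcal F_{\gamma(z)}$.

\begin{lemma}\label{local}
The sets $S_z(\la',p',q')$ are exact, and $z\mapsto S_z$ is a section of
$\gamma^{-1}\mathcal F$ over $T-Z$.
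\end{lemma}

\begin{proof}
By (V2), $\pi_1(N-K)$ is the product of the groups belonging to the critical
points of $F_\la$. The meridians which exchange $p'$ and $q'$ are meridians of
the factor belonging to $p$, which has type $D_m$ with $m=4$ or $5$. By
Proposition \ref{Dmu} and Lemma \ref{mer}, this factor is a quotient of $\Bt_m$,
and its meridians are the images of the conjugates of $\s_1$. By Lemma
\ref{psimer}, the composite $\Bt_m\to G\to W$ sends $\s_i$ into $R_{i,i+1}$, for
a suitable numbering. Exactness now follows from Lemma \ref{rho}(a), applied
with $m$ strands.

Let $z'\in T-Z$ be close to $z$. Its ball can be taken inside $N$, so
$S_{z'}\subset S_z$ at all points of $Y-E$ near $\gamma(z')$. An inclusion of
exact sets is an equality. Hence $S_{z'}$ is the germ of $S_z$ at $\gamma(z')$,
which is the second statement.
\end{proof}

\begin{theorem}\label{inj}
If $f$ has corank at least two, then $\psi$ maps every $\M_{ij}$ bijectively
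onto $R_{ij}$. In particular, two meridians with the same image under $\psi$ are
equal.
\end{theorem}

\begin{proof}
By Lemmas \ref{ext} and \ref{Z}, the section of Lemma \ref{local} extends to
$T$. Its restriction to $T_0$ is a section of $\mathcal F$ along $\pi^{-1}(0)$.
Since $\pi$ is proper, this comes from a section $S$ of $\mathcal S$ over
$\pi^{-1}(\La'-K)$, for a smaller ball $\La'\subset\La$.

For $z\in T-Z$ close to a point of $T_0$, the germ of $S$ at $\gamma(z)$ is
$S_z$. So at some point $(\la,p,q)$ over $\La'-K$ the value of $S$ is an exact
subset of $\M_{pq}(\la)$, and in particular it is not empty. Since $S$ is a
section on the whole covering of pairs, this subset is invariant under
conjugation by the subgroup of $\pi_1(\La'-K,\la)=G$ fixing $p$ and $q$. By
Lemma \ref{mer} it is all of $\M_{pq}(\la)$. The other pairs follow by
conjugation, as $G\to S_\mu$ is onto.
\end{proof}

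\section{The kernel of $\psi$}\label{sec:8}

We can now identify $G$. Define a central extension of $W^+$ by $\Z/2$:
$$\widehat W=\{(w,s)\in W^+\times\Spin(\mu) : s\text{ lies over }\bar w\}.$$

\begin{theorem}\label{main}
Let $f$ be an isolated hypersurface singularity of corank at least two, with
Milnor number $\mu$. Choose any meridians $m_i\in\M_{i,i+1}$, $1\le i<\mu$. Then
$\s_i\mapsto m_i$ defines an isomorphism
$$\varphi\colon\Bt_\mu\longrightarrow\pi_1(\La-K).$$
The kernel of $\psi$ has order two, and
$(\psi,\chi)\colon\pi_1(\La-K)\to\widehat W$ is an isomorphism.
\end{theorem}

\begin{proof}
Each defining relation of $\Bt_\mu$ can be written in the form
$g\s_ig^{-1}=\s_j$, where $g$ is a word in the generators. When the $m_i$ are
substituted, both sides are meridians. They have the same image under $\psi$ by
Lemmas \ref{psimer} and \ref{rho}, so they are equal by Theorem \ref{inj}. Thus
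$\varphi$ is well defined, and $\rho=\psi\varphi$ is a homomorphism as in Lemma
\ref{rho}.

Let $m$ be a meridian. By Lemma \ref{rho}(a), $\psi(m)=\rho(b)$ for some
conjugate $b$ of $\s_1$. Theorem \ref{inj} gives $m=\varphi(b)$. The meridians
generate $G$, so $\varphi$ is onto.

By Lemma \ref{rho}(b), the kernel of $\varphi$ is contained in $\{1,\eta\}$. We
have $\psi(m_1^2)=t_1+t_2$ and $\psi(m_2^2)=t_2+t_3$. So in the Clifford algebra
$$\chi(m_1^2)=\pm e_1e_2,\qquad\chi(m_2^2)=\pm e_2e_3 .$$
These elements anticommute, hence $\chi\varphi(\eta)=-1$ and $\varphi$ is
injective. It follows that $\psi$ maps $G$ onto $W^+$ with kernel of order two.
As $\chi$ maps this kernel onto $\{\pm1\}$, the map $(\psi,\chi)$ is an
isomorphism.
\end{proof}

\begin{corollary}
In corank at least two, $\pi_1(\La-K)$ contains $\Z^\mu$ as a subgroup of finite
index. The Galois cover of $\La-K$ on which the critical points are ordered has
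as fundamental group a nonabelian central extension of $\Z^\mu$ by $\Z/2$.
\end{corollary}

\begin{proof}
The subgroup $(2\Z)^\mu\times\{1\}$ has finite index in $\widehat W$. The group
of the cover is the group $\widetilde P$ in the proof of Lemma \ref{rho}, and
$\eta\ne1$.
\end{proof}

\begin{corollary}\label{kpi}
The complement of the caustic of an isolated hypersurface singularity is
aspherical if and only if the singularity is of type $A_\mu$.
\end{corollary}

\begin{proof}
A germ of corank at most one is of type $A_\mu$. Then $\La-K$ has the homotopy
type of the space of $\mu$ distinct points in $\C$ with sum zero, which is a
$K(B_\mu,1)$. In all other cases $G$ has an element of order two, whereas the
fundamental group of an aspherical manifold is torsion free.
\end{proof}

\section{Morse polynomials}\label{sec:9}

Let $f$ be a form of degree $d\ge3$ in $n\ge2$ variables, with an isolated
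critical point. Its corank is $n$, and $\mu=(d-1)^n$. Let $V$ be the space of
polynomials of degree less than $d$ without constant term. The family $f+V$ is a
linear section of the standard unfolding, and is usually not versal. We show
that it is versal in low codimension, which is enough for the fundamental group.

\begin{lemma}\label{rank}
Let $\la\in V$, and suppose that all critical points of $f+\la$ have corank at
most one. Then the natural map $\kappa\colon V\to\bigoplus_pQ_p/\C$ has rank at
least $\min(e(\la),3)$.
\end{lemma}

\begin{proof}
Each $Q_p$ has the form $\C[t]/(t^{k_p})$. Choose a linear form $x$ which
separates the critical points and generates every $Q_p$. Hermite interpolation,
applied to the derivatives of polynomials in $x$, shows that the rank is at
least $\min(e(\la),d-1)$. There remains the case $d=3$, $e(\la)\ge3$.

In this case the critical scheme is finite and is cut out by quadrics. By
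B\'ezout's theorem it meets a line in length at most $2$, and a plane in length
at most $4$. For a degenerate point $p$, let $\xi_p$ span the kernel of the
Hessian. The functional $\delta_p(\phi)=\partial_{\xi_p}\phi(p)$ factors through
$\kappa$, and by interpolation any two of these functionals are independent. We
are free to move the origin. One of the following cases occurs.

(i) Some $k_p\ge4$. Put $p=0$. The subscheme of length $3$ at $p$ is not on a
line, so there are linear forms $x,y$ of orders $1,2$ in $Q_p$. Then $x,x^2,xy$
have independent images.

(ii) Some $k_p=3$, and there is another degenerate point $q$. Put $p=0$. The
images of $x,x^2$ span $Q_p/\C$. If $y,l$ are linear forms and $y(\xi_p)=0$,
then $yl$ vanishes in $Q_p$, and
$$\delta_q(yl)=l\bigl(y(q)\xi_q+y(\xi_q)q\bigr).$$
Suppose that this is zero for all $l$. Taking $l=y$ shows that one of $y(q)$ and
$y(\xi_q)$ is zero, and then so is the other. If this held for all such $y$, the
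line $\C\xi_p$ would meet the critical scheme in length at least $4$. So some
$\delta_q(yl)$ is nonzero, and the rank is at least $3$.

(iii) There are three degenerate points $p,q,r$. Put $r=0$. If
$\delta_p,\delta_q,\delta_r$ were dependent, we could rescale the vectors $\xi$
so that $\delta_p+\delta_q+\delta_r=0$. Evaluating on linear and quadratic forms
gives
$$\xi_p+\xi_q+\xi_r=0,\qquad
\xi_p\cdot p+\xi_q\cdot q=0\ \text{ in }\Sym^2\C^n .$$
The three points are not collinear. By unique factorization, $\xi_p$ is
proportional to $q$ and $\xi_q$ to $p$. Then the plane spanned by $p$ and $q$
meets the critical scheme in length at least $6$, a contradiction.
\end{proof}

\begin{lemma}\label{trans}
The set $\{e\ge3\}$ has codimension at least $3$ in $V$. Outside this set, $V$
is transversal to the strata $A_2$, $A_3$ and $2A_2$ of $K$.
\end{lemma}

\begin{proof}
Since $V$ contains all linear and quadratic forms, a critical point of corank at
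least two occurs only in codimension $3$. At any other $\la\in V$, the map
$\kappa$ is the differential of the classifying map from $V$ to the product of
the miniversal bases of the points $A_{k_p}$. If $e(\la)\le2$, then $\kappa$ is
onto by Lemma \ref{rank}, which gives transversality. If $\la$ is a general
point of a component of $\{e\ge3\}$, then the classifying map is constant along
this component near $\la$. So its tangent space lies in $\ker\kappa$, which has
codimension at least $3$.
\end{proof}

\begin{theorem}\label{poly}
Let $n\ge2$ and $d\ge3$, and let $f$ be a form of degree $d$ on $\C^n$ with an
isolated critical point. The space of polynomials with leading form $f$ and only
nondegenerate critical points has fundamental group $\Bt_{(d-1)^n}$.
\end{theorem}

\begin{proof}
The constant term plays no role. Rescaling the variables acts on $V$ with
positive weights and preserves the caustic, so the group in question is the
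local fundamental group of $V-K$ at $0$. By Theorem \ref{main}, it is enough to
show that $V-K\subset\La-K$ induces an isomorphism of local fundamental groups.
We follow the usual proof of Zariski's theorem.

Choose linear coordinates $(t,s,w)$ on $\La$, with the $t$-axis and the $s$-axis
general in $V$. Then $K$ is the zero set of a reduced Weierstrass polynomial in
$t$. By Lemma \ref{trans} this polynomial remains reduced on $V$, so its
discriminant $D(s,w)$ does not vanish identically on the $s$-axis. Take a
polydisc $P=\Delta_t\times\Delta_s\times\Delta_w$ such that $K$ stays away from
$\partial\Delta_t$, and $\{D=0\}$ stays away from $\partial\Delta_s$. Such
polydiscs form a basis of neighborhoods of $0$, so it suffices to compare
$(P\cap V)-K$ with $P-K$.

By van Kampen's theorem \cite{vK}, $\pi_1(P-K)$ is the free group of a general
$t$-fiber, modulo the relations given by the braid monodromy of
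$\Delta_s\times\Delta_w-\{D=0\}$. For general $w$, the fundamental group of this
last space is generated by loops in $\Delta_s\times\{w\}$. Writing
$P_w=\Delta_t\times\Delta_s\times\{w\}$, we get
$$\pi_1(P_w-K)\cong\pi_1(P-K)\qquad\text{for general }w.$$
In the same way $\pi_1(P_{w'}-K)\cong\pi_1((P\cap V)-K)$ for a general bidisc
$P_{w'}$ contained in $V$.

By Lemma \ref{trans} and Sard's theorem, such a $P_{w'}$ misses $\{e\ge3\}$ and
is transversal in $\La$ to the other strata of $K$. The curve $K\cap P_{w'}$ is
also unramified over $\partial\Delta_s$. So the pair $(P_{w'},K\cap P_{w'})$
changes by an isotopy when $w'$ is moved to a nearby general $w$. Combining the
two isomorphisms finishes the proof.
\end{proof}

\end{document}
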